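\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zar}{\mathfrak Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dom}{\operatorname{dom}}

\title{A note on Zariski topologies of groups with algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semigroup Zariski topology on infinite permutation groups in which finite sets have finite algebraic closure.
Extending a theorem of Bardyla, Elliott, Mitchell and P\'eresse on groups with no algebraicity, we show that this topology is hyperconnected whenever every normal subgroup with finite orbits is central.
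For all oligomorphic groups we find its irreducible components: it is never Hausdorff, and it is hyperconnected if and only if every finite normal subgroup is central.
We also prove the conjecture of Bodirsky, Schneider and Thom that every mixed identity of an oligomorphic group is singular.
\end{abstract}

\maketitle

\section{Introduction}

The solution sets of equations over a group generate a topology that depends only on the multiplication of the group. For permutation groups this topology is very sensitive to the use of inverses. On an infinite symmetric group $\Sym(X)$, arbitrary equations recover the topology of pointwise convergence~\cite{BGP}, whereas equations without inverses yield a topology in which any two nonempty open sets meet~\cite{BEMP}. We show that the second phenomenon occurs in a much wider class of groups than was known. The present section gives the definitions, the background and the results, which are proved in Sections 2, 3 and 4.

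Permutations act on the right, so $pg$ is the image of a point $p$ under $g$. The set $X$ is always infinite. For $G\leq\Sym(X)$ and $S\subseteq X$, the pointwise stabilizer of $S$ is denoted by $G_S$. A {\em semigroup polynomial of degree} $n\geq 0$ over a group $G$ is an expression $f=a_0xa_1\cdots xa_n$ with $a_0,\ldots,a_n\in G$, and $(x)f$ is its value at $x\in G$. Two polynomials are {\em formally distinct} if their tuples of coefficients differ.

\begin{definition}
The {\em semigroup Zariski topology} $\Zar(G)$ of a group $G$ has as a subbasis the sets $\{x\in G:(x)f\neq (x)g\}$, with $f$ and $g$ ranging over the semigroup polynomials. Allowing $x^{-1}$ to occur in $f$ and $g$ gives the {\em group Zariski topology} $\Zar^{\pm}(G)$.
\end{definition}

We refer to~\cite{BEMP,EJ} for the history and the applications of these topologies. A nonempty space is {\em hyperconnected}, or {\em irreducible}, if it has no two disjoint nonempty open subsets.

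\begin{definition}
Let $G\leq \Sym(X)$. The {\em algebraic closure} $\acl(S)$ of a finite set $S\subseteq X$ is the union of the finite orbits of $G_S$. The group $G$ has {\em no algebraicity} if $\acl(S)=S$ for every finite $S$. It has {\em locally finite algebraic closure} if $\acl(S)$ is finite for every finite $S$.
\end{definition}

Our starting point is~\cite[Theorem 1.12]{BEMP}.

\begin{theorem}[Bardyla, Elliott, Mitchell, P\'eresse]\label{old}
If $G\leq\Sym(X)$ has no algebraicity, then $\Zar(G)$ is hyperconnected.
\end{theorem}

Less is known in the presence of algebraicity. De la Nuez Gonz\'alez, Ghadernezhad, Marimon and Pinsker~\cite[Theorem A]{GGMP} proved that $\Zar(G)$ is not Hausdorff if $G$ is a closed permutation group on a countable set with locally finite algebraic closure and nontrivial centre. They also showed in~\cite[Section 4.2]{GGMP} that an inequality between polynomials of different degrees has a dense set of solutions in the topology of pointwise convergence. This fails for polynomials of equal degree, as one sees from the inequality $xa\neq ax$ for a transposition $a\in\Sym(X)$. The following theorem deals with all pairs of polynomials, and it puts no restriction on the geometry of $\acl$.

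\begin{theorem}\label{main}
Let $G\leq\Sym(X)$ have locally finite algebraic closure, and let $K$ be the largest normal subgroup of $G$ all of whose orbits are finite.
\begin{enumerate}[\rm(i)]
\item Every finite system of inequalities $(x)f\neq (x)g$ between formally distinct semigroup polynomials over $G/K$ has a solution in $G/K$. In particular, $\Zar(G/K)$ is hyperconnected.
\item If $K$ is central in $G$, then $\Zar(G)$ is hyperconnected.
\end{enumerate}
\end{theorem}

By Lemma~\ref{quotient}, the subgroup $K$ exists and consists of the elements that preserve $\acl(\{p\})$ for every $p\in X$. So $K$ is trivial if $G$ has no algebraicity, and Theorem~\ref{main} contains Theorem~\ref{old}. It also applies to the general linear group of an infinite-dimensional vector space over a finite field, where $K$ consists of the scalars, and to the automorphism group of a regular tree of infinite valency, where $K$ is trivial. Since the orbits of $K$ form an invariant partition of $X$ into finite sets, we obtain the following.

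\begin{corollary}
If $G\leq \Sym(X)$ is primitive and has locally finite algebraic closure, then $\Zar(G)$ is hyperconnected.
\end{corollary}

Neither hypothesis of Theorem~\ref{main}(ii) can be omitted. For local finiteness, consider the regular action of the infinite dihedral group $D_\infty$. Here $K$ is trivial, but $D_\infty$ is the union of the proper closed sets defined by $x^2=1$ and $(xs)^2=1$, where $s$ is a reflection. The hypothesis on $K$ is needed even when algebraic closures are very small.

\begin{theorem}\label{sharp}
There are infinite permutation groups $G_1$ and $G_2$, both satisfying $|\acl(S)|\leq 3|S|$ for all finite $S$, such that:
\begin{enumerate}[\rm(i)]
\item every nontrivial conjugacy class of $G_1$ is infinite, but $\Zar(G_1)$ is not hyperconnected;
\item $\Zar(G_2)$ is Hausdorff.
\end{enumerate}
\end{theorem}

For the most studied class of groups with locally finite algebraic closure, such behaviour is impossible and there is a complete answer.

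\begin{definition}
A group $G\leq \Sym(X)$ is {\em oligomorphic} if it has finitely many orbits on $X^n$ for each $n\in\N$.
\end{definition}

For example, the automorphism group of any countably infinite $\omega$-categorical structure is oligomorphic.

\begin{theorem}\label{olig}
Let $G\leq\Sym(X)$ be oligomorphic. Then $G$ has a largest finite normal subgroup $F$, and the finitely many cosets of the centralizer $C_G(F)$ are clopen and hyperconnected in $\Zar(G)$. In particular, $\Zar(G)$ is not Hausdorff, and the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Zar(G)$ is hyperconnected;
\item $\Zar(G)$ is connected;
\item every finite normal subgroup of $G$ is central.
\end{enumerate}
\end{theorem}

No condition on $K$ appears here. For instance, the theorem shows that $\Zar(G)$ is hyperconnected for $G=\Sym(3)^{\N}\rtimes\Sym(\N)$, where $K=\Sym(3)^{\N}$. For oligomorphic groups it also removes the assumption on the centre from the result of~\cite{GGMP} quoted above.

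\begin{corollary}
On an oligomorphic group $G$, the topology $\Zar(G)$ is strictly coarser than the topology of pointwise convergence. It differs from $\Zar^{\pm}(G)$ whenever the latter is Hausdorff.
\end{corollary}

Groups for which $\Zar^{\pm}(G)$ is Hausdorff can be found in~\cite{BGP,E}. One step in the proof of Theorem~\ref{olig} extends to equations with inverses and with several variables. Let $\mathbb F_r$ be the free group on $x_1,\ldots,x_r$.

\begin{definition}
A word $w\in G*\mathbb F_r$ is a {\em mixed identity} of $G$ if $w(g_1,\ldots,g_r)=1$ for all $g_1,\ldots,g_r\in G$. The word $w$ is {\em singular} if it lies in the kernel of the retraction $G*\mathbb F_r\to \mathbb F_r$ that sends $G$ to $1$.
\end{definition}

The following is~\cite[Conjecture 1]{BST}, in the formulation of~\cite{MP}.

\begin{conjecture}[Bodirsky, Schneider, Thom]\label{conj}
Every mixed identity of an oligomorphic group is singular.
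\end{conjecture}

Macpherson~\cite{Mac} showed that oligomorphic groups satisfy no laws. Bodirsky, Schneider and Thom verified the conjecture for several groups, and for all words whose constants satisfy certain conditions. Recently, Marimon and Pinsker~\cite{MP} proved that all mixed identities are singular in groups with no algebraicity, and more generally in groups that preserve a modular pregeometry satisfying a strengthening of Neumann's lemma. They obtained the same conclusion for micro-supported actions. We prove the conjecture in full.

\begin{theorem}\label{mixed}
Let $G\leq \Sym(X)$ be oligomorphic and let $w\in G*\mathbb F_r$ be non-singular. Then $\{\bar g\in G^r: w(\bar g)\neq 1\}$ is open and dense in $G^r$ for the topology of pointwise convergence. In particular, Conjecture~\ref{conj} is true.
\end{theorem}

We have not been able to answer the following question. A positive answer would generalize both Conjecture~\ref{conj} and the theorem of~\cite{MP} on groups with no algebraicity.

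\begin{question}
Let $G\leq\Sym(X)$ have locally finite algebraic closure. Is every mixed identity of $G$ singular?
\end{question}

\section{The semigroup Zariski topology on groups with locally finite algebraic closure}

This section contains the proofs of Theorems~\ref{main} and~\ref{sharp}. As in~\cite{BEMP,BST}, we build a solution by extending finite partial maps along the trajectories of a few points. With algebraicity, the image of one point may determine the images of others. We control this by chains of algebraically closed sets. Our basic tool is Neumann's lemma~\cite{Neu}, which also plays a central role in~\cite{MP}.

\begin{lemma}[Neumann]\label{neumann}
Let a group $H$ act on a set $Y$, and let $A,B\subseteq Y$ be finite. If every point of $A$ has an infinite orbit, then $Ah\cap B=\varnothing$ for some $h\in H$.
\end{lemma}

Until the end of the proof of Theorem~\ref{main}, the group $G\leq \Sym(X)$ has locally finite algebraic closure. We write $\acl(p)$ for $\acl(\{p\})$. The operator $\acl$ is monotone and satisfies $\acl(Sg)=\acl(S)g$ for $g\in G$. It is idempotent, because $G_{\acl(S)}$ has finite index in $G_S$. A {\em flat} is a finite set $B$ with $\acl(B)=B$, and a {\em flag} is a finite chain $B_0\subseteq\cdots\subseteq B_r$ of flats. If $B$ is a flat, then Lemma~\ref{neumann} applies to $G_B$ and any finite subset of $X\setminus B$.

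We first identify points that have the same algebraic closure. This identification also appears in~\cite[Section 3]{GGMP}.

\begin{lemma}\label{quotient}
Let $K$ be the kernel of the action of $G$ on $\widetilde X=\{\acl(p):p\in X\}$. Then $K$ is the largest normal subgroup of $G$ all of whose orbits on $X$ are finite. The set $\widetilde X$ is infinite, the group $G/K\leq\Sym(\widetilde X)$ has locally finite algebraic closure, and distinct points of $\widetilde X$ have distinct algebraic closures.
\end{lemma}

\begin{proof}
The map $\pi:X\to\widetilde X$, $p\mapsto\acl(p)$, is equivariant and has finite fibres. Hence $\widetilde X$ is infinite and the orbits of $K$ are finite. Let $M$ be any normal subgroup with finite orbits. The finite set $pM$ is invariant under $G_{\{p\}}$, so $pM\subseteq\acl(p)$. For $g\in M$ we get $\acl(p)g=\acl(pg)\subseteq \acl(p)$, and equality holds by finiteness. Thus $M\leq K$.

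Let $S\subseteq X$ be finite. The pointwise stabilizer of $S\pi$ permutes the finite set $S\pi\pi^{-1}$, so it contains $G_S$ with finite index. Therefore $q\pi$ is algebraic over $S\pi$ if and only if $q\in\acl(S)$. The remaining assertions follow.
\end{proof}

The next two lemmas are iterations of Lemma~\ref{neumann} along a flag.

\begin{lemma}\label{position}
For every flag $B_0\subseteq\cdots\subseteq B_r$ and every finite $E\subseteq X$ there is $h\in G_{B_0}$ such that $\acl(B_j\cup Eh)\cap B_r=B_j$ for all $j\leq r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Suppose that $h$ works for $B_0\subseteq\cdots\subseteq B_{r-1}$, and put $A=\acl(B_{r-1}\cup Eh)$. By Lemma~\ref{neumann} there is $h'\in G_{B_{r-1}}$ with $(A\setminus B_{r-1})h'\cap B_r=\varnothing$. For $j<r$ the set $\acl(B_j\cup Ehh')=\acl(B_j\cup Eh)h'$ is contained in $Ah'$, so
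\[\acl(B_j\cup Ehh')\cap B_r=\big(\acl(B_j\cup Eh)\cap B_{r-1}\big)h'=B_j.\]
The case $j=r$ is trivial. Hence $hh'$ has the required property.
\end{proof}

Given a flag, the {\em level} $\lambda(q)$ of a point $q$ in its union is the least $j$ with $q\in B_j$.

\begin{lemma}\label{levels}
Let $C\subseteq G$ be finite, $y\in G$ and $N,r\geq 1$. Let $B_0\subseteq\cdots\subseteq B_r$ be a flag with $B_0y^{-1}C\subseteq B_r$. Then the flag can be continued to a flag $B_0\subseteq\cdots\subseteq B_{(N+1)r}$, and there is $x\in G$, such that $x^{-1}$ agrees with $y^{-1}$ on $B_0$ and
\[\lambda(qx^{-1}c_1x^{-1}c_2\cdots x^{-1}c_d)\leq\lambda(q)+dr\]
for all $q\in B_r$, $0\leq d\leq N$ and $c_1,\ldots,c_d\in C$, with equality if $q\notin B_0$.
\end{lemma}

\begin{proof}
Put $z_0=y^{-1}$. Let $1\leq i\leq Nr$, and suppose that $z_{i-1}$ and $B_0,\ldots,B_{i+r-1}$ are defined. By Lemma~\ref{neumann} there is $h\in G_{B_{i-1}}$ such that $(B_i\setminus B_{i-1})h$ is disjoint from $B_{i+r-1}C^{-1}z_{i-1}^{-1}$. Set
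\[z_i=hz_{i-1}\qquad\text{and}\qquad B_{i+r}=\acl(B_{i+r-1}\cup B_iz_iC).\]
Then $z_i$ agrees with $z_{i-1}$ on $B_{i-1}$, and $(B_i\setminus B_{i-1})z_iC\subseteq B_{i+r}\setminus B_{i+r-1}$.

Let $x=z_{Nr}^{-1}$, so that $x^{-1}$ agrees with $z_i$ on $B_i$ for every $i\leq Nr$. For $c\in C$ we have $\lambda(qx^{-1}c)=\lambda(q)+r$ if $1\leq \lambda(q)\leq Nr$, and $\lambda(qx^{-1}c)\leq r$ if $\lambda(q)=0$. Induction on $d$ completes the proof.
\end{proof}

By Lemma~\ref{levels}, two points on different levels can be kept apart along their trajectories. For each $c$ in a given finite subset of $G$, we would therefore like to have a point that $c$ moves to a different level. We do not try to achieve this for all $c$ at once. Instead we show that if a flag does it for as many elements as possible, then the other elements act trivially on a rich family of flats.

\begin{lemma}\label{maximal}
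Assume that distinct points of $X$ have distinct algebraic closures, and let $T\subseteq G$ be finite. Then there are a subset $T_1\subseteq T$, a flag $A_1\subseteq\cdots\subseteq A_m$, and for each $c\in T_1$ an index $j(c)$ and a point $p_c\in A_{j(c)}$, with the following properties. Call a flat $P$ {\em admissible} if $p_cc\notin\acl(P\cup A_{j(c)})$ for all $c\in T_1$. Then:
\begin{enumerate}[\rm(a)]
\item $\acl(\varnothing)$ is admissible;
\item every element of $T\setminus T_1$ fixes every admissible flat pointwise;
\item if $P$ is admissible and $E\subseteq X$ is finite, then $\acl(P\cup Eh)$ is admissible for some $h\in G_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a flag {\em detects} $c\in G$ if one of its members is not invariant under $c$. Choose a flag $A_1\subseteq\cdots\subseteq A_m$ that detects the largest possible number of elements of $T$, and let $T_1$ be the set of these elements. For $c\in T_1$ choose $j(c)$ and $p_c\in A_{j(c)}$ with $p_cc\notin A_{j(c)}$. Then (a) holds.

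Let $P$ be admissible and put $B_j=\acl(P\cup A_j)$ for $1\leq j\leq m$. For each $p\in P$, the flag $\acl(p)\subseteq B_1\subseteq\cdots\subseteq B_m$ detects every element of $T_1$. By maximality it detects no $c\in T\setminus T_1$. For such $c$ we have $\acl(pc)=\acl(p)c=\acl(p)$, and hence $pc=p$. This proves (b).

For (c), put $B_0=P$ and $B_{m+1}=\acl(B_m\cup\{p_cc:c\in T_1\})$, and let $h$ be given by Lemma~\ref{position} for the flag $B_0\subseteq\cdots\subseteq B_{m+1}$. For $c\in T_1$ the point $p_cc$ lies in $B_{m+1}\setminus B_{j(c)}$. So it does not lie in $\acl(B_{j(c)}\cup Eh)$, which is a flat containing $\acl(P\cup Eh)$ and $A_{j(c)}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
(i) By Lemma~\ref{quotient} we may assume that $K$ is trivial and that distinct points of $X$ have distinct algebraic closures. Fix finitely many pairs $(f,g)$ of formally distinct polynomials. If $f=a_0xa_1\cdots xa_n$ and $g=b_0xb_1\cdots xb_n$ form a pair of equal degree, we cancel their common initial factors and assume that $a_0\neq b_0$.

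Let $N\geq 1$ bound all the degrees, and let $C$ consist of all the coefficients and their inverses. Let $T$ be the set of non-identity elements of the form $a_tb_t^{-1}$ arising from pairs of equal degree. Apply Lemma~\ref{maximal} to $T$. For each $c\in T\setminus T_1$ choose any point $p_c$ moved by $c$. Thus $p_cc\neq p_c$ for all $c\in T$.

We first define the solution along forward trajectories, keeping its image admissible. Put
\[D_0=\acl(\varnothing),\qquad E_0=\{p_c:c\in T\}C,\qquad y_0=1.\]
Suppose that $D_s$, $E_s$ and $y_s$ are defined and that $D_sy_s$ is admissible. By Lemma~\ref{maximal}(c) there is $h\in G_{D_sy_s}$ such that $\acl(D_sy_s\cup E_sy_sh)$ is admissible. Set
\[y_{s+1}=y_sh,\qquad D_{s+1}=\acl(D_s\cup E_s),\qquad E_{s+1}=E_sy_{s+1}C.\]
Then $y_{s+1}$ agrees with $y_s$ on $D_s$, and $D_{s+1}y_{s+1}$ is admissible. Let $D=D_N$, $y=y_N$ and $P=Dy$. Every $x\in G$ that agrees with $y$ on $D$ satisfies
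\begin{equation}\label{forward}
E_sx\subseteq P\quad\text{and}\quad E_sxC=E_{s+1}\qquad\text{for all }s<N.
\end{equation}

Next we treat backward trajectories. As $X$ is infinite, there is $q\in X$ with $qC\cap P=\varnothing$. Let $r=m+1$, $B_0=P$, $B_j=\acl(P\cup A_j)$ for $1\leq j\leq m$, and
\[B_r=\acl\big(B_m\cup DC\cup qC\cup\{p_cc:c\in T_1\}\big).\]
Since $P$ is admissible,
\begin{equation}\label{gap}
\lambda(p_c)\leq j(c)<\lambda(p_cc)\leq r\qquad\text{for all }c\in T_1.
\end{equation}
We have $B_0y^{-1}C=DC\subseteq B_r$, so Lemma~\ref{levels} provides a continuation of this flag and an element $x\in G$. This element agrees with $y$ on $D$, and hence satisfies~\eqref{forward}. We claim that $(x)f\neq (x)g$ for each of the given pairs.

Suppose that $f$ and $g$ have different degrees, and write $f=a_0xa_1\cdots xa_n$. Since $qa_n^{-1}\in B_r\setminus B_0$, Lemma~\ref{levels} gives
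\[nr<\lambda\big(q\,((x)f)^{-1}\big)\leq (n+1)r.\]
The same estimate holds for $g$, with its own degree in place of $n$. So the inverses of $(x)f$ and $(x)g$ differ at $q$.

Now suppose that $f=a_0xa_1\cdots xa_n$ and $g=b_0xb_1\cdots xb_n$. Let $t$ be the largest index such that $t=0$ or $a_tb_t^{-1}\in T_1$, and put $c=a_tb_t^{-1}$. Then $c\in T$, because $a_0\neq b_0$. By Lemma~\ref{maximal}(b), the permutations $a_s$ and $b_s$ agree on $P$ for all $s>t$. As $p_ca_t\in E_0$, it follows from~\eqref{forward} that
\[p_ca_t\,xa_{t+1}\cdots xa_n=p_ca_t\,xb_{t+1}\cdots xb_n.\]
The inverses of $(x)f$ and $(x)g$ send this point to
\[u=p_c\,x^{-1}a_{t-1}^{-1}\cdots x^{-1}a_0^{-1}\qquad\text{and}\qquad v=p_cc\,x^{-1}b_{t-1}^{-1}\cdots x^{-1}b_0^{-1},\]
respectively. If $t=0$, then $u=p_c\neq p_cc=v$. If $t>0$, then $c\in T_1$, and Lemma~\ref{levels} together with~\eqref{gap} yields
\[\lambda(u)\leq\lambda(p_c)+tr<\lambda(p_cc)+tr=\lambda(v).\]
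In both cases $u\neq v$, which proves the claim.

A nonempty basic open set is defined by finitely many pairs of formally distinct polynomials. The same is then true of the intersection of two such sets, so this intersection is nonempty.

(ii) Let $U$ and $V$ be nonempty basic open sets of $\Zar(G)$, and let $(f,g)$ be one of the pairs that define them. Suppose that $f$ and $g$ have the same tuple of coefficients modulo $K$. Since $K$ is central, there is $k\in K$ with $(x)f=(x)g\cdot k$ for all $x\in G$. As $U$ and $V$ are nonempty, $k\neq 1$, and so $(x)f\neq (x)g$ holds throughout $G$. By (i), some $x\in G$ satisfies all the other inequalities, even modulo $K$. Hence $U\cap V\neq\varnothing$.
\end{proof}

For any group $G$ and $a,b\in G$, the coset $C_G(a)b=\{x\in G: xb^{-1}a=axb^{-1}\}$ is closed in $\Zar(G)$. Consequently,
\begin{equation}\label{clopen}
\text{if $a$ has finitely many conjugates, then each $C_G(a)b$ is clopen in $\Zar(G)$.}
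\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{sharp}}]
(i) Let $A=\Z_2\times\Sym(\N)$ act on $\Z_2\times\N$, and let $G_1$ be the restricted wreath product $A\wr D_\infty$ acting on $\Z_2\times\N\times D_\infty$. If the last two coordinates of a point do not occur together in a finite set $S$, then that point has an infinite orbit under the stabilizer of $S$. So $|\acl(S)|\leq 2|S|$.

Write $\bar x$ for the image of $x\in G_1$ in $D_\infty$, and $A_1$ for the copy of $A$ at the identity coordinate. A nontrivial element of the base group has infinitely many conjugates under $D_\infty$. If $\bar x\neq 1$, then $x$ commutes with no nontrivial element of the infinite group $A_1$, so again $x$ has infinitely many conjugates.

Let $z$ be the central involution of $A_1$, and let $s\in D_\infty$ be a reflection. An element $x$ commutes with $z$ if and only if $\bar x=1$. Hence the sets
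\[\{x\in G_1:\bar x^2=1\}=\{x\in G_1:x^2z=zx^2\}\]
and
\[\{x\in G_1:(\bar xs)^2=1\}=\{x\in G_1:(xs)^2z=z(xs)^2\}\]
are closed in $\Zar(G_1)$. They are proper subsets and they cover $G_1$, so $\Zar(G_1)$ is not hyperconnected.

(ii) Let $H$ be the countable group of those automorphisms of the binary tree $2^{<\N}$ that change no digit beyond some fixed position. Its orbits on $2^{\N}$ are dense. It has no algebraicity on $2^{\N}$, since the subgroup supported on a cylinder has infinite orbits in that cylinder. Choose distinct orbits $O_n$, $n\in\N$, and let $X=\bigcup_n O_n\times\{1,2,3\}$. Let $H$ act on the first coordinate, and let $B=\bigoplus_{v\in 2^{<\N}}\Sym(3)$ act by
\[(\xi,i)\beta=(\xi,i\beta_{\xi\restriction n})\qquad\text{for }\xi\in O_n.\]
This defines a faithful action of $G_2=B\rtimes H$. Since $H$ has no algebraicity, $|\acl(S)|\leq 3|S|$.

Each level of the tree is finite, so each $\beta\in B$ has finitely many conjugates. An element that centralizes $B$ fixes every vertex of the tree, so it lies in the centre of $B$, which is trivial. By~\eqref{clopen}, any two distinct elements of $G_2$ are separated by a clopen set.
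\end{proof}

\section{Mixed identities of oligomorphic groups}

Here we prove Theorem~\ref{mixed}. The idea goes back to Ehrenfeucht and Mostowski~\cite{EM}, who obtained automorphisms by shifting a sequence of indiscernibles. We choose the sequence to be indiscernible together with its translates by the constants of a word. The shift then commutes with these constants at all the points that matter.

We use the standard facts that pointwise stabilizers of finite sets and subgroups of finite index in an oligomorphic group are oligomorphic. Let $[J]^n$ denote the set of $n$-element subsets of $J\subseteq\N$, each listed in increasing order.

\begin{lemma}\label{shift}
Let $H\leq\Sym(X)$ be oligomorphic, let $L\geq n\geq 1$, and let $\phi:[\N]^n\to X^d$ be any function. Then there is an infinite $J\subseteq\N$ with the following property. For every increasing bijection $\theta$ between two members of $[J]^L$ there is $s\in H$ such that
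\[\phi(I)s=\phi(I\theta)\qquad\text{for all }I\in[\dom(\theta)]^n.\]
\end{lemma}

\begin{proof}
For $A\in[\N]^L$, concatenate the tuples $\phi(I)$, $I\in[A]^n$, in the lexicographic order of $I$. Colour $A$ by the $H$-orbit of the resulting tuple. There are finitely many colours, so by Ramsey's theorem there is an infinite $J$ such that all members of $[J]^L$ have the same colour. An increasing bijection preserves the lexicographic order, so $J$ is as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{mixed}}]
The set in question is open because word maps are continuous. Substituting $x_ig_i$ for $x_i$, where $g_i\in G$, does not change the image of $w$ in $\mathbb F_r$. So it suffices to find, for each finite $S\subseteq X$, elements $s_1,\ldots,s_r\in G_S$ with $w(s_1,\ldots,s_r)\neq 1$.

Write $w=c_0z_1c_1\cdots z_nc_n$, where $c_t\in G$ and $z_t\in\{x_1^{\pm1},\ldots,x_r^{\pm1}\}$. For $0\leq t\leq n$ put
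\[e_t=c_0c_1\cdots c_t\in G\qquad\text{and}\qquad u_t=z_1\cdots z_t\in\mathbb F_r.\]
Thus $u_0=1$, and $u_n\neq 1$ since $w$ is non-singular. If $e_n\neq 1$, we take $s_1=\cdots=s_r=1$. So assume that $e_n=1$.

Let $B=\{u_0,\ldots,u_n\}$. Choose distinct points $p_k\in X$, $k\in\N$, and apply Lemma~\ref{shift} to the group $G_S$, the number $L=|B|$, and the function
\[\phi(\{k\})=(p_ke_0,\ldots,p_ke_n).\]
Let $J$ be the resulting set. The free group $\mathbb F_r$ has a linear order that is invariant under right multiplication (see e.g.~\cite{CR}). Fix an increasing injection $\iota$ of the finite set $B\cup Bx_1\cup\cdots\cup Bx_r$ into $J$, and write $q_u$ for $p_{u\iota}$. For each $i$, the map $u\iota\mapsto(ux_i)\iota$, $u\in B$, is an increasing bijection between members of $[J]^L$. Hence there is $s_i\in G_S$ such that
\begin{equation}\label{commute}
q_ue_ts_i=q_{ux_i}e_t\qquad\text{for all }u\in B\text{ and }0\leq t\leq n.
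\end{equation}

Let $\hat z_t$ be the value of $z_t$ at $(s_1,\ldots,s_r)$. Then
\[q_{u_{t-1}}e_{t-1}\hat z_t=q_{u_t}e_{t-1}\qquad\text{for }1\leq t\leq n.\]
Indeed, this is~\eqref{commute} with $u=u_{t-1}$ if $z_t=x_i$, and with $u=u_t$ if $z_t=x_i^{-1}$. By induction, $q_{u_0}c_0\hat z_1c_1\cdots\hat z_tc_t=q_{u_t}e_t$ for all $t\leq n$. In particular,
\[q_{u_0}\,w(s_1,\ldots,s_r)=q_{u_n}\neq q_{u_0}.\qedhere\]
\end{proof}

\section{The semigroup Zariski topology on oligomorphic groups}

It remains to prove Theorem~\ref{olig}. Throughout this section $G\leq\Sym(X)$ is oligomorphic, and $F$ is the normal subgroup consisting of the elements of $G$ with finitely many conjugates. The first lemma uses a standard argument from the model theory of $\omega$-categorical structures.

\begin{lemma}\label{FC}
The group $F$ is the largest finite normal subgroup of $G$.
\end{lemma}

\begin{proof}
Every finite normal subgroup lies in $F$, so we need only show that $F$ is finite. For a normal subgroup $H$ of finite index, let $R_H$ be the relation on $X^2$ of lying in the same $H$-orbit. This is one of the finitely many $G$-invariant subsets of $X^4$, so we can choose $H$ with $R_H$ minimal. For any other normal subgroup $H'$ of finite index we then have $R_H=R_{H\cap H'}\subseteq R_{H'}$.

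Each $a\in F$ is centralized by some such $H'$. Its graph $\{(p,pa):p\in X\}$ is invariant under $H'$, and hence is a union of $H$-orbits. Since $H$ has finitely many orbits on $X^2$, the group $F$ is finite.
\end{proof}

The next lemma is the main step. An inequality is easy to satisfy if different occurrences of $x$ may take different values, and Lemma~\ref{shift} allows a single element to imitate several such values.

\begin{lemma}\label{equal}
Let $H\leq G$ have finite index. Consider finitely many pairs
\[f=a_0xa_1\cdots xa_n,\qquad g=b_0xb_1\cdots xb_n,\]
where $n$ may depend on the pair, and suppose that each pair has $a_tF\neq b_tF$ for some $t$. Then some $x\in H$ satisfies $(x)f\neq(x)g$ for all these pairs.
\end{lemma}

\begin{proof}
Let $N\geq 1$ bound the degrees, and let $B$ be the finite union of all the sets $b_tFa_t^{-1}$. We choose $y_0,y_1,\ldots\in H$ recursively. Given $y_0,\ldots,y_{i-1}$, let $A_i$ be the finite set of all elements of $G\setminus F$ of the form
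\[(b_0y_{i_1}b_1\cdots y_{i_t}b_t)^{-1}(a_0y_{i_1}a_1\cdots y_{i_t}a_t),\]
where $(f,g)$ is one of the pairs, $0\leq t\leq n$, and $i_1<\cdots<i_t<i$. Every element of $A_i$ has infinitely many conjugates under $H$. Applying Lemma~\ref{neumann} to the conjugation action, we choose $y_i\in H$ with $y_i^{-1}A_iy_i\cap B=\varnothing$.

For $I=\{i_1<\cdots<i_N\}\in[\N]^N$, a pair $(f,g)$ and $0\leq t\leq n$, put
\[f_{I,t}=a_0y_{i_1}a_1\cdots y_{i_t}a_t,\qquad g_{I,t}=b_0y_{i_1}b_1\cdots y_{i_t}b_t,\qquad d_t=g_{I,t}^{-1}f_{I,t}.\]
For the least $t$ with $a_tF\neq b_tF$ we have $d_t\notin F$. Moreover, for $t\geq 1$,
\[d_t=b_t^{-1}\,y_{i_t}^{-1}d_{t-1}y_{i_t}\,a_t,\]
so $d_{t-1}\notin F$ implies $d_t\notin F$, by the choice of $y_{i_t}$. Hence $d_n\neq 1$. Choose a point $p_I\in X$, which also depends on the pair, such that
\begin{equation}\label{witness}
p_If_{I,n}\neq p_Ig_{I,n}.
\end{equation}

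Let $\phi(I)$ be the tuple that lists the points $p_If_{I,t-1}y_{i_t}$ and $p_Ig_{I,t-1}y_{i_t}$ for all pairs and all $1\leq t\leq n$, in an order independent of $I$. Apply Lemma~\ref{shift} to $H$ and $\phi$ with $L=2N-1$, and take $k_0<\cdots<k_{2N-1}$ in the resulting set $J$. Put $I_l=\{k_l,\ldots,k_{l+N-1}\}$ for $0\leq l\leq N$. The increasing bijection $k_{l+1}\mapsto k_l$, $0\leq l\leq 2N-2$, yields $s\in H$ with
\[\phi(I_l)s=\phi(I_{l-1})\qquad\text{for }1\leq l\leq N.\]

Set $x=y_{k_N}s\in H$. We claim that for each pair and each $0\leq t\leq n$,
\[p_{I_N}\,a_0xa_1\cdots xa_t=p_{I_{N-t}}f_{I_{N-t},t}.\]
This is clear for $t=0$. Assume it for $t-1$, and let $I=I_{N-t+1}$. The $t$-th element of $I$ is $k_N$, so $p_If_{I,t-1}y_{k_N}$ is an entry of $\phi(I)$. The permutation $s$ sends it to the corresponding entry of $\phi(I_{N-t})$, and $a_t$ sends that entry to $p_{I_{N-t}}f_{I_{N-t},t}$. This proves the claim, and the same argument applies to $g$. By~\eqref{witness} for $I=I_{N-n}$, the permutations $(x)f$ and $(x)g$ differ at $p_{I_N}$.
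\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{olig}}]
Let $H=C_G(F)$. By Lemma~\ref{FC} and~\eqref{clopen}, the subgroup $H$ has finite index and its cosets are clopen in $\Zar(G)$. Translations are homeomorphisms of $\Zar(G)$, since substituting $xb$ for $x$ in a semigroup polynomial gives a semigroup polynomial. So it is enough to show that $H$ is hyperconnected.

Let $U$ and $V$ be basic open sets that meet $H$. The pairs $(f,g)$ defining them are of three kinds:
\begin{enumerate}[\rm(1)]
\item the degrees are equal and $a_tF=b_tF$ for all $t$;
\item the degrees are equal and $a_tF\neq b_tF$ for some $t$;
\item the degrees are different.
\end{enumerate}
Consider a pair of the first kind and $x\in H$. Since $x$ centralizes $F$, induction on $t$ shows that
\[(b_0x\cdots xb_t)^{-1}(a_0x\cdots xa_t)=(b_0\cdots b_t)^{-1}(a_0\cdots a_t)\in F.\]
Thus $((x)g)^{-1}(x)f$ is constant on $H$. The inequality $(x)f\neq(x)g$ holds somewhere on $H$, so it holds throughout $H$.

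By Lemma~\ref{equal}, the set $W$ of elements of $H$ that satisfy all inequalities of the second kind is nonempty. It is open in $\Zar(G)$, and therefore in the topology of pointwise convergence. For a pair of the third kind, the word $fg^{-1}$ is non-singular. By Theorem~\ref{mixed}, the corresponding inequality defines a dense open set in the topology of pointwise convergence. The intersection of these finitely many sets meets $W$, and so $U\cap V\cap H\neq\varnothing$.

Since $H$ is infinite and hyperconnected, $\Zar(G)$ is not Hausdorff. If $F$ is central, then $H=G$ and $\Zar(G)$ is hyperconnected, hence connected. Otherwise $H$ is a proper nonempty clopen set, and $\Zar(G)$ is disconnected. By Lemma~\ref{FC}, this proves the equivalence of (i), (ii) and (iii).
\end{proof}

\end{document}
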